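# Comparison for stratified Hamilton–Jacobi equations beyond flattenability and normal controllability

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Barles–Chasseigne comparison principle requires a convex Hamiltonian, normal controllability, and a stratification that can be flattened along each stratum by a $C^{1,1}$ chart. We prove comparison for quasi-convex Hamiltonians on countable partitions into $C^1$ manifolds, under a structure condition along Lipschitz tangent vector fields. Continuous subsolutions need no controllability, and for semicontinuous subsolutions a Hörmander condition suffices. The theorem covers Lipschitz stratifications, which every compact subanalytic set admits. We also show that comparison can fail on a smooth Whitney–Verdier stratification.

## 1. Introduction

### Previous results

Bressan and Hong [BH] introduced control problems on stratified domains. They proved comparison for subsolutions known in advance to be at least Hölder continuous. Barles and Chasseigne [BC1, Theorem 5.2] treated semicontinuous subsolutions on locally flattenable stratifications.

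To my knowledge, the strongest result for discontinuities of arbitrary codimension is the comparison theorem in their book [BC2, Part IV]. It allows time-dependent strata and applies to subsolutions that are "regular" or satisfy Ishii's inequality. Its assumptions are:

- The Hamiltonian is of Bellman type, hence convex.
- The stratification is *tangentially flattenable*: near each point of a $k$-dimensional stratum, a $C^{1,1}$ chart makes all strata invariant under a $k$-dimensional space of translations.
- Tangential continuity and normal controllability hold.

Related results for convex problems with controllability at the interfaces are in [GRZ, JZ]. Quasi-convex Hamiltonians are treated in [IM] for junctions of codimension one.

### What is new

Theorem 1 below contains the interior comparison theorem of [BC2] (see §6.2) and extends it in three directions.

1. **Geometry.** Flattening charts are replaced by Lipschitz vector fields tangent to the strata. This covers compact subanalytic discontinuity sets, and simple moving junctions that admit no tangentially flattenable stratification. For coercive autonomous Hamiltonians, no condition at all is imposed on how the strata meet.
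2. **Controllability.** Continuous subsolutions need none. For semicontinuous subsolutions a bracket condition suffices, so interfaces may have characteristic points.
3. **Hamiltonians.** Quasi-convexity suffices in every codimension. The proof does not use dynamic programming.

The main step is Theorem 3: continuous stratified subsolutions are uniform limits of smooth approximate subsolutions of the full discontinuous equation. Theorem 4 gives well-posedness, and Theorem 5 shows that its geometric hypothesis cannot be weakened to Whitney or Verdier regularity.

The idea of regularizing only in tangential directions comes from [BBC, BC1], and the notion of regular subsolution from [BC2]. The patching argument in Lemma 7 is standard in weak KAM theory [FS].

## 2. Statements

### 2.1 Setting

Let $\Omega\subset\mathbb R^n$ be open. In evolution problems, time is one of the coordinates. A *stratification* is a partition of $\Omega$ into at most countably many embedded $C^1$ submanifolds, called strata. We assume neither local finiteness nor a frontier condition.

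For a Hamiltonian $F:\Omega\times\mathbb R\times\mathbb R^n\to\mathbb R$ and a stratum $S$, set
$$F^S(x,r,p)=\inf_{\nu\perp T_xS}F(x,r,p+\nu)\in[-\infty,\infty),\qquad x\in S.$$
Our basic assumptions are:

**(F1)** $F$ is upper semicontinuous (usc), nondecreasing in $r$, and quasi-convex and $\Lambda$-Lipschitz in $p$.

**(F2)** Each $F^S$ is lower semicontinuous (lsc) on $S\times\mathbb R\times\mathbb R^n$.

Suppose $F=\max_{(b,l)\in\mathcal B(x)}(-b\cdot p-l)$ with $\mathcal B(x)$ compact and convex. By the minimax theorem, $F^S$ is the same maximum restricted to $b\in T_xS$. So $F^S$ is the tangential Hamiltonian of [BH, BC1, BC2]. The same holds with a nonnegative discount term.

All sub- and supersolutions are locally bounded. Call $p\in T_xS$ an *upper gradient of $u$ on $S$ at $x$* if $p=D\varphi(x)$ for some $C^1$ function $\varphi$ such that $(u-\varphi)|_S$ has a local maximum at $x$. Requiring $p\in T_xS$ loses nothing: one can compose $\varphi$ with a local retraction onto $S$ whose differential at $x$ is the orthogonal projection.

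- A usc function $u$ is a *$c$-subsolution* if $F^S(x,u(x),p)\le c$ for every upper gradient on every stratum $S$.
- It is an *Ishii $c$-subsolution* if, in addition, $F_*(x,u(x),p)\le c$ for every upper gradient on $\Omega$. Here $F_*$ is the lsc envelope of $F$.
- It is *regular* if $u(x)=\limsup_{y\to x,\ y\notin S}u(y)$ whenever $x\in S$ and $\dim S<n$. If $\dim S=n-1$, this is required from each of the two local sides of $S$.
- An lsc function $v$ is a *$c$-supersolution* if $F(x,v,Dv)\ge c$ in the usual viscosity sense.

### 2.2 Tangent flows and the structure condition

A *tangent field* is a Lipschitz vector field, compactly supported in $\Omega$, that is tangent to every stratum. For a finite, possibly empty, family $\xi=(\xi_1,\dots,\xi_m)$ of tangent fields, put
$$|p|_\xi=\Big(\sum_j(\xi_j(x)\cdot p)^2\Big)^{1/2},$$
where the base point $x$ is understood. For $a\in L^\infty([0,1];\mathbb R^m)$, with norm $\|a\|$, let $g_a$ be the time-one map of $\dot z=\sum_ja_j(t)\xi_j(z)$. These maps have the following properties.

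**(G1)** For some $K$ and all $\|a\|\le1$, the integral curves have length at most $K\|a\|$, and $\operatorname{Lip}(g_a^{\pm1}-\mathrm{id})\le K\|a\|$.

**(G2)** $g_a\circ g_{a'}=g_{a''}$ for some $a''$ with $\|a''\|\le\|a\|+\|a'\|$. Moreover $g_{a_k}(x_k)\to g_a(x)$ if $x_k\to x$ and $a_k\to a$ weakly-$*$.

**(G3)** $g_a(S)=S$ for every stratum $S$.

The first two are standard ODE facts. For (G3), Carathéodory existence in a chart of $S$ and uniqueness in $\mathbb R^n$ show that the set of times an integral curve spends in $S$ is open. These sets partition $[0,1]$, so only one is nonempty.

Let $\partial g(y)=\bigcap_{s>0}\overline{\mathrm{co}}\,\{Dg(z):|z-y|<s\}$ denote Clarke's Jacobian. A *modulus* is a finite nondecreasing function $\omega\ge0$ on $[0,\infty)$ with $\omega(0+)=0$.

**(S)** Every point $x_0$, lying in a stratum $M$, has a neighbourhood $U$ and a family $\xi$ with the following property. For every $R>0$ there are $\rho\in(0,1]$, $L>0$ and a modulus $\omega$ such that, for $|r|\le R$:

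- **(S1)** For every stratum $S$, with $G=F^S$, and all $x\in S\cap U$, $p\in T_xS$, $\|a\|\le\rho$, $y=g_a(x)$ and $A\in\partial g_a^{-1}(y)$,
$$G(y,r,A^{\mathsf T}p)\le R\quad\Longrightarrow\quad G(x,r,p)\le G(y,r,A^{\mathsf T}p)+\omega\big(\|a\|(1+|p|_\xi)\big).$$
- **(S2)** If $x\in M\cap U$, $p\in T_xM$, $|p|_\xi\le R$ and $F^M(x,r,p)\le R$, then $|p|\le L$.

Condition (S1) is the classical Crandall–Lions condition, imposed only along the flows. Condition (S2) is automatic near $x_0$ if the $\xi_j(x_0)$ span $T_{x_0}M$. Simple sufficient conditions for (S) are given in §§6–7.

For discontinuous subsolutions we use one more condition. It involves the same $U$ and $\xi$, and smooth vector fields $Y_1,\dots,Y_d$ on $U$ that need not be tangent.

**(C$_Y$)** For every $R$, the quantities $|Y_i(x)\cdot p|$ are bounded on the set
$$\{x\in U,\ |r|\le R,\ |p|_\xi\le R,\ F(x,r,p)\le R\}.$$

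### 2.3 Results

**Theorem 1 (comparison).** Assume (F1), (F2) and (S). Near a point $x_0$, let $u$ be a $c$-subsolution and $v$ a $c'$-supersolution, with $c<c'$. Suppose one of the following holds near $x_0$:

- **(a)** $u$ is continuous;
- **(b)** $u$ is regular, and (C$_Y$) holds for the coordinate fields;
- **(c)** $u$ is an Ishii $c$-subsolution, (S1) also holds for $(S,G)=(\Omega,F_*)$, and (C$_Y$) holds for fields which, together with their iterated Lie brackets, span $\mathbb R^n$ at each point.

Then $u-v$ does not have a positive local maximum at $x_0$.

**Corollary 2.** Let $\Omega=D\times(0,T)$ with $D\subset\mathbb R^N$ open, and let $F=p_t+H(x,t,r,p_x)$ satisfy (F1), (F2) and (S). Let $u$ be usc and $v$ lsc, both bounded on $\overline D\times[0,T)$. Suppose that in $\Omega$ they are a $0$-subsolution and a $0$-supersolution, and that (a), (b) or (c) holds near each point. Then
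$$\sup_\Omega(u-v)^+\le\sup_{\partial_p\Omega}(u-v)^+,\qquad \partial_p\Omega=(\overline D\times[0,T))\setminus\Omega.$$

**Theorem 3 (smooth approximation).** Assume (F1), (F2) and (S). For every continuous $c$-subsolution $u$ and every $\eta>0$, there is $w\in C^\infty(\Omega)$ with $u-\eta\le w\le u$ and $F(x,w,Dw)\le c+\eta$ at every point of $\Omega$.

Call a stratification *Lipschitz-regular* if every vector tangent to a stratum is the value of a tangent field.

**Theorem 4 (well-posedness).** Let $\Omega\subset\mathbb R^N\times\mathbb R$ carry a Lipschitz-regular stratification, and let $F(z,p)=p_t+H(z,p_x)$ satisfy (F1). Assume that each point $z_0$ of each stratum $M$ has a neighbourhood in which, for some $C,\delta>0$ and a modulus $\mu$:

- **(H1)** $|H(z,q)-H(z',q)|\le C\ell|q|+\mu(\ell)$ whenever $z,z'$ are joined within one stratum by a curve of length at most $\ell$;
- **(H2)** $F(z,p)\ge\delta|p_\perp|-C(1+|p_\top|)$, where $p=p_\top+p_\perp$ with $p_\top\in T_{z_0}M$ and $p_\perp\perp T_{z_0}M$.

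Then the conclusions of Theorem 1 and Corollary 2 hold for all regular subsolutions and all Ishii subsolutions.

Suppose also that $\Omega=\mathbb R^N\times(0,T)$ and $H(\cdot,0)$ is bounded. Then, for each bounded uniformly continuous $u_0$, exactly one bounded continuous function on $\mathbb R^N\times[0,T)$ with initial value $u_0$ is both a $0$-subsolution and a $0$-supersolution. For the control Hamiltonians of [BC1, §2], it is the value function.

**Theorem 5 (Whitney regularity is not enough).** There is a stratification of $\mathbb R^2\times(0,T)$ into three $C^\infty$ strata, satisfying Whitney's conditions and Verdier's condition (w), and a usc function $\kappa$ with values in $\{\frac12,1\}$, constant on each stratum, with the following property. The Hamiltonian $p_t+\kappa|p_x|$ satisfies (F1), (H1) and (H2), but comparison fails for a regular Ishii subsolution.

### 2.4 Three elementary facts

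**(V1)** A locally bounded usc function on a $C^1$ submanifold whose upper gradients are bounded by $L$ is locally Lipschitz. On an open set it is locally $L$-Lipschitz. This is standard.

**(V2)** Let $Y$ be a smooth field on an open set. If all upper gradients of a locally bounded usc function satisfy $|Y\cdot p|\le L$, the function is $L$-Lipschitz along integral curves of $Y$. To see this, straighten $Y$ where it is nonzero, penalize the transverse variables to restrict the inequality to a line, and apply (V1).

**(B)** If $E$ is nonempty and relatively closed in an open subset of $\Omega$, there are an open set $W$ and a stratum $M$ with $\emptyset\ne E\cap W\subset M$. This follows from Baire's theorem, since each stratum is a countable union of compact sets.

## 3. Sup-convolution along tangent flows

In §§3–5 we assume (F1), (F2) and (S).

Let $u$ be a $c$-subsolution near $x_0$, and take $U,\xi$ from (S). Choose $B=B(x_0,s)$ such that $\overline B(x_0,2s)$ lies in $U$ and in the domain of $u$. Let $R>|c|+\sup_{\overline B(x_0,2s)}|u|$, and take the corresponding $\rho$ and $\omega$. Decrease $\rho$ so that $K\rho\le s$. For $x\in B$ and $0<\varepsilon<\rho^2/(2R)$, define
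$$u^\varepsilon(x)=\max_{\|a\|\le\rho}\Big\{u(g_a(x))-\frac{\|a\|^2}{\varepsilon}\Big\}.$$

**Lemma 6.**

(i) The function $u^\varepsilon$ is usc, $|u^\varepsilon|\le R$, and $u^\varepsilon\downarrow u$ as $\varepsilon\downarrow0$. If $u$ is continuous, so is $u^\varepsilon$, and the convergence is uniform. If $u$ is regular, so is $u^\varepsilon$.

(ii) If $p$ is an upper gradient of $u^\varepsilon$ on a stratum $S$ at $x$, then $|p|_\xi\le\sqrt{8R/\varepsilon}$ and
$$F^S(x,u^\varepsilon(x),p)\le c+\omega\Big(\sqrt{2R\varepsilon}+4\big(u^{2\varepsilon}-u^\varepsilon\big)(x)\Big).\tag{1}$$
In case (c), the same holds with $(\Omega,F_*)$ in place of $(S,F^S)$.

*Proof.* (i) By (G2) and weak-$*$ compactness, the maximum is attained and $u^\varepsilon$ is usc. Comparing with $a=0$, every maximizer satisfies
$$\|a\|\le\sqrt{2R\varepsilon}<\rho.$$
This gives the convergence statements. Continuity is preserved because the $g_a$ are equi-Lipschitz.

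If $a$ is a maximizer at $x\in S$, then $u^\varepsilon\ge u\circ g_a-\|a\|^2/\varepsilon$, with equality at $x$. The homeomorphism $g_a$ preserves $S$, and in codimension one it matches the two local sides at $x$ with those at $g_a(x)$. Hence regularity is preserved.

(ii) Let $\varphi$ be a test function with $D\varphi(x)=p$. Let $a$ be a maximizer at $x$, and put $y=g_a(x)$.

For a small constant control $e\in\mathbb R^m$, the point $x'=g_e(x)$ lies in $S$, and $y=g_a\circ g_{-e}(x')$. By (G2),
$$\varphi(x')-\varphi(x)\ge u^\varepsilon(x')-u^\varepsilon(x)\ge-\frac{2\|a\||e|+|e|^2}{\varepsilon}.$$
Letting $e\to0$ in every direction gives $|p|_\xi\le2\|a\|/\varepsilon$, which proves the first bound. Also $u^{2\varepsilon}(x)\ge u^\varepsilon(x)+\|a\|^2/(2\varepsilon)$, so
$$\|a\|(1+|p|_\xi)\le\sqrt{2R\varepsilon}+4(u^{2\varepsilon}-u^\varepsilon)(x).\tag{2}$$

Next put $f=\varphi\circ g_a^{-1}$. By (G3) and the definition of $u^\varepsilon$, the function $(u-f)|_S$ has a local maximum at $y$. Let $f_k$ be mollifications of $f$ in $\mathbb R^n$. Then $u-f_k-|\cdot-y|^2$ has local maxima on $S$ at points $y_k\to y$, with $u(y_k)\to u(y)$.

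The vector $Df_k(y_k)$ is an average of $Dg_a^{-1}(z)^{\mathsf T}D\varphi(g_a^{-1}(z))$ over points $z$ tending to $y$. Along a subsequence it therefore converges to $A^{\mathsf T}p$ for some $A\in\partial g_a^{-1}(y)$. By (F2),
$$F^S(y,u(y),A^{\mathsf T}p)\le c.$$
Now (S1), (2), the inequality $u^\varepsilon(x)\le u(y)$ and monotonicity in $r$ give (1). The proof for $F_*$ is identical. ∎

## 4. Smooth approximation

Call a continuous function $u$ *$c$-approximable at $x$* if, for each $c'>c$, there is a neighbourhood of $x$ on which $u$ is a uniform limit of smooth functions $w$ with $F(\cdot,u,Dw)\le c'$.

**Lemma 7 (patching).** Suppose $u$ is $c$-approximable at every point of an open set $W$. For every $\eta>0$ there is $w\in C^\infty(W)$ with $|w-u|\le\eta$ and $F(\cdot,u,Dw)\le c+\eta$.

*Proof.* Cover $W$ by neighbourhoods corresponding to $c'=c+\eta/2$. Take a subordinate, locally finite, smooth partition of unity $(\chi_i)_{i\ge1}$ with compact supports. Near $\operatorname{supp}\chi_i$, choose a smooth $w_i$ with $F(\cdot,u,Dw_i)\le c'$ and
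$$|w_i-u|\le\frac{2^{-i-1}\eta}{1+\Lambda\|D\chi_i\|_\infty}.$$
Put $w=\sum\chi_iw_i$. Then
$$Dw=\sum\chi_iDw_i+\sum(w_i-u)D\chi_i.$$
By quasi-convexity, $F$ is at most $c'$ at the first sum. The second sum changes $F$ by at most $\eta/2$. ∎

The next lemma carries approximability across a stratum. It uses no information on how the other strata approach it.

**Lemma 8 (removing a stratum).** Let $u$ be a continuous $c$-subsolution near a point $x_0$ of a stratum $M$. Suppose $u|_M$ is Lipschitz near $x_0$, and $u$ is $c$-approximable at all nearby points outside $M$. Then $u$ is $c$-approximable at $x_0$.

*Proof.* Fix $c'>c$. Take $x_0=0$, and let $\pi$ be the orthogonal projection onto $V=T_0M$. Near $0$, $M$ is the graph of a $C^1$ map $h$ from a ball of $V$ to $V^\perp$, with $h(0)=0$ and $Dh(0)=0$. The function $\tilde u(y)=u(y+h(y))$ is Lipschitz, with constant $L_0$ say.

*Step 1: a convex set of admissible gradients.* By (F2), the set
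$$P=\{p\in V:\ |p|\le L_0,\ F^M(0,u(0),p)\le c\}$$
is compact. At a point of differentiability $y$, some $C^1$ function touches $\tilde u$ from above. Composing it with $\pi$ gives
$$F^M(y+h(y),\tilde u(y),D\tilde u(y))\le c.$$
By (F2) and compactness, $\operatorname{dist}(D\tilde u(y),P)\to0$ as $y\to0$ through such points.

The set $O=\{p:F(0,u(0),p)<c'\}$ is open and convex, and $P\subset\pi O$ by the definition of $F^M$. Since $P$ is compact, there are compact convex sets $Z,Z'$ with
$$P\subset\pi(\operatorname{int}Z),\qquad Z\subset\operatorname{int}Z',\qquad Z'\subset O.$$
Thus $D\tilde u\in\pi Z$ almost everywhere on a small ball $D\subset V$ centred at $0$. With $\sigma(z)=\max_{p\in Z}p\cdot z$, it follows that
$$\tilde u(y)-\tilde u(y')\le\sigma(y-y')\qquad(y,y'\in D).\tag{3}$$
This includes the case $V=\{0\}$, where $P=\{0\}$.

*Step 2: extending $u|_M$.* Use McShane's formula
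$$\tilde\varphi(z)=\inf_{y\in D}\{\tilde u(y)+\sigma(z-y)\},\qquad z\in\mathbb R^n.$$
By (3), $\tilde\varphi=\tilde u$ on $D$. Moreover $\tilde\varphi(z+e)-\tilde\varphi(z)\le\sigma(e)$, so $\tilde\varphi$ is Lipschitz and $D\tilde\varphi\in Z$ almost everywhere.

Put $\varphi(x)=\tilde\varphi(x-h(\pi x))$. The map $x\mapsto x-h(\pi x)$ is a local $C^1$ diffeomorphism whose differential at $0$ is the identity. Hence there is a ball $W$ about $0$ such that, on a neighbourhood of $\overline W$,
$$\varphi=u\ \text{on }M,\qquad D\varphi\in Z'\ \text{a.e.},\qquad F(x,u(x),p)<c'\ \text{for all }p\in Z'.$$
The last property uses the upper semicontinuity of $F$ and the compactness of $Z'$. We also take $W$ so small that $M\cap W$ is closed in $W$ and $u$ is $c$-approximable on $W\setminus M$.

*Step 3: gluing.* Let $0<\eta<c'-c$. The ball $W$ does not depend on $\eta$. Mollification gives a smooth $\varphi_\eta$ on $W$ with $|\varphi_\eta-\varphi|\le\eta$ and $D\varphi_\eta\in Z'$. Lemma 7 gives a smooth $w$ on $W\setminus M$ with $|w-u|\le\eta$ and $F(\cdot,u,Dw)\le c'$.

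Choose a smooth $\theta:\mathbb R\to[-4\eta,4\eta]$ with $0\le\theta'\le1$ and $\theta(\tau)=\tau$ for $|\tau|\le3\eta$. Define
$$\hat w=w+\theta(\varphi_\eta-w)\ \text{ on }W\setminus M,\qquad \hat w=\varphi_\eta\ \text{ on }W\cap M.$$
On the open set $\{|\varphi-u|<\eta\}$, which contains $M\cap W$, we have $\hat w=\varphi_\eta$. So $\hat w$ is smooth on $W$, and $|\hat w-u|\le5\eta$. Off $M$,
$$D\hat w=(1-\theta')Dw+\theta'D\varphi_\eta.$$
Quasi-convexity now gives $F(\cdot,u,D\hat w)\le c'$ throughout $W$. ∎

**Proposition 9.** A continuous function that is a $c$-subsolution near a point is $c$-approximable at that point.

*Proof.* Call a point *bad* if the assertion fails there for some function and some $c$. Suppose bad points exist, and let $E$ be their closure in $\Omega$. By (B), there are an open set $W$ and a stratum $M$ with $\emptyset\ne E\cap W\subset M$. Choose a bad point $x_0\in W$. Then $x_0\in M$.

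Let $u$ be any continuous $c$-subsolution near $x_0$, and apply Lemma 6 on a ball $B\subset W$. Since $u^\varepsilon\to u$ uniformly, (1) shows that $u^\varepsilon$ is a continuous $c_\varepsilon$-subsolution in $B$, with $c_\varepsilon\to c$. By the bound on $|p|_\xi$, (S2) and (V1), its restriction to $M\cap B$ is locally Lipschitz.

No point of $B\setminus M$ is bad, so $u^\varepsilon$ is $c_\varepsilon$-approximable there. By Lemma 8, it is $c_\varepsilon$-approximable on all of $B$. Lemma 7 gives $w_\varepsilon\in C^\infty(B)$ with $|w_\varepsilon-u^\varepsilon|\le\varepsilon$ and
$$F(\cdot,u,Dw_\varepsilon)\le F(\cdot,u^\varepsilon,Dw_\varepsilon)\le c_\varepsilon+\varepsilon.$$
Thus $u$ is $c$-approximable at $x_0$. Since $u$ and $c$ were arbitrary, $x_0$ is not bad, a contradiction. ∎

*Proof of Theorem 3.* Apply Proposition 9 and then Lemma 7 with $\eta/2$. Subtract $\eta/2$ from the resulting function and use monotonicity in $r$. ∎

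## 5. Proof of comparison

**Lemma 10.** Let $w$ be a regular, locally bounded usc function on an open subset of $\Omega$. If its upper gradients on all open strata are bounded by $L$, then $w$ is locally $L$-Lipschitz.

*Proof.* Let $E$ be the closed set of points having no neighbourhood on which $w$ is $L$-Lipschitz. If $E\ne\emptyset$, then (B) gives a point $x\in E$ near which $E$ lies in one stratum $S$. By (V1), $\dim S<n$.

Take a bi-Lipschitz $C^1$ chart mapping a small neighbourhood of $x$ onto a ball and $S$ onto its intersection with a linear subspace. The complement of the subspace has one or two components, and in each the inner distance equals the Euclidean distance. So $w$ is Lipschitz on each component. By regularity, its values on $S$ agree with its continuous extension from each component.

Hence $w$ is Lipschitz near $x$. As $|Dw|\le L$ off the null set $S$, it is $L$-Lipschitz near $x$, a contradiction. ∎

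*Proof of Theorem 1.* Suppose $u-v$ has a positive local maximum at $x_0$.

**Case (a).** Fix $c_1\in(c,c')$. By Proposition 9, we can choose $s>0$ with $c_1+2\Lambda s<c'$ such that, on $\overline B(x_0,s)$, the maximum of $u-v$ is attained at $x_0$ and $u$ is a uniform limit of smooth $w$ with $F(\cdot,u,Dw)\le c_1$. Choose such a $w$ with $|w-u|\le\eta$, where
$$2\eta<\min\{s^2,(u-v)(x_0)\}.$$
Let $x$ maximize $w-v-|\cdot-x_0|^2$ on the closed ball. Then
$$(u-v)(x)-|x-x_0|^2\ge(u-v)(x_0)-2\eta.$$
So $x$ is an interior point and $u(x)>v(x)$. The supersolution inequality gives the contradiction
$$c'\le F\big(x,v(x),Dw(x)-2(x-x_0)\big)\le c_1+2\Lambda s<c'.$$

**Cases (b) and (c).** Form $u^\varepsilon$ on a ball $B$ as in §3. We first show that it is continuous. For fixed $\varepsilon$, Lemma 6 bounds both $|p|_\xi$ and the right-hand side of (1).

- In case (b), (C$_Y$) bounds the upper gradients of $u^\varepsilon$ on open strata, where $F^S=F$. Lemma 10 applies.
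- In case (c), (C$_Y$) passes from $F$ to $F_*$ by taking limits. By (V2), $u^\varepsilon$ is uniformly Lipschitz along integral curves of the $Y_i$. By the Chow–Rashevskii theorem, a point $x'$ near $x$ can be joined to $x$ by integral curves of the $\pm Y_i$ whose total time tends to $0$ as $x'\to x$. So $u^\varepsilon$ is continuous.

Put $\tilde v=v+|\cdot-x_0|^2$. On a small closed ball $B'\subset B$ about $x_0$, it is a $c''$-supersolution for some $c''>c$, and $u-\tilde v$ attains its maximum $m_0>0$ only at $x_0$.

Let $m_\varepsilon=\max_{B'}(u^\varepsilon-\tilde v)$ be attained at $x_\varepsilon$. Then
$$m_0\le m_\varepsilon\le u(y_\varepsilon)-\tilde v(x_\varepsilon)$$
for points $y_\varepsilon$ with $|y_\varepsilon-x_\varepsilon|\to0$. By semicontinuity, $x_\varepsilon\to x_0$ and $m_\varepsilon\to m_0$. Consequently
$$0\le(u^{2\varepsilon}-u^\varepsilon)(x_\varepsilon)\le m_{2\varepsilon}-m_\varepsilon\longrightarrow0.$$
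The function $u^{2\varepsilon}-u^\varepsilon$ is continuous. By (1), $u^\varepsilon$ is therefore a $c_\varepsilon$-subsolution on some neighbourhood of $x_\varepsilon$, with $c_\varepsilon\to c$. For small $\varepsilon$, this contradicts case (a) for $u^\varepsilon$ and $\tilde v$ at $x_\varepsilon$. ∎

*Proof of Corollary 2.* Let $k=\sup_{\partial_p\Omega}(u-v)^+$. For $\alpha>0$, the function
$$v_\alpha=v+k+\alpha\Big(\Lambda t+\sqrt{1+|x|^2}+\frac1{T-t}\Big)$$
is an $(\alpha/T^2)$-supersolution. If $u-v_\alpha$ were positive somewhere, it would attain a positive maximum in $\Omega$, contradicting Theorem 1. Let $\alpha\to0$. ∎

## 6. Tangential continuity and normal controllability

### 6.1 A criterion for (S)

Fix $x_0$, $U$ and $\xi$. For a function $G$ on $S\times\mathbb R\times\mathbb R^n$, consider the conditions
$$G(x,r,p)\le G(g_a(x),r,p)+C\|a\||p|+\mu(\|a\|),\tag{TC}$$
$$G(x,r,p)\ge\delta|p|-C(1+|p|_\xi),\tag{NC}$$
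for $x\in S\cap U$, $p\in T_xS$, $\|a\|\le\rho$ and $|r|\le R$. The positive constants and the modulus $\mu$ may depend on $R$.

**Lemma 11.** Assume (F1).

(i) Suppose all the $F^S$ satisfy (TC) and (NC), uniformly in $S$. Then (S) holds at $x_0$, (S1) holds for $F_*$, and (C$_Y$) holds for the coordinate fields.

(ii) Suppose $(S,G)=(\Omega,F)$ satisfies (TC) and (NC). Then the hypothesis of (i) holds after shrinking $U$ and $\rho$. If $F$ is also continuous on $S\times\mathbb R\times\mathbb R^n$ for a stratum $S$, then $F^S$ is lsc over $U$.

*Proof.* (i) The union of the open strata is dense, since the other strata are null sets. As $F$ is usc, $F_*$ is the lower limit of $F$ along this union. By (G3), (TC) and (NC) therefore pass to $F_*$. Since $F\ge F_*$, we obtain (C$_Y$). Condition (S2) follows from (NC).

Let $G=F^S$ or $F_*$. By (G1), $|A^{\mathsf T}p-p|\le K\|a\||p|$, so
$$G(x,r,p)\le G(y,r,A^{\mathsf T}p)+(C+\Lambda K)\|a\||p|+\mu(\|a\|).\tag{4}$$
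Take $(C+\Lambda K)\rho\le\delta/2$. If $G(y,r,A^{\mathsf T}p)\le R$, then (4) and (NC) give $|p|\le C'(1+|p|_\xi)$. Inserting this into (4) proves (S1).

(ii) If $\nu\perp T_xS$, then $|p+\nu|_\xi=|p|_\xi$. So (NC) passes to $F^S$. Since $F$ is locally bounded above and Lipschitz in $p$, it also follows that the infimum defining $F^S(x,r,p)$ is attained at some $\nu$ with $|\nu|\le C'(1+|p|)$. This bound and compactness give the assertion on lower semicontinuity.

Let $y=g_a(x)$, and let $e\in T_xS$ be a unit vector. Difference quotients of $g_a$ along a curve in $S$ with velocity $e$ accumulate at a vector $e'\in T_yS$ with $|e-e'|\le K\|a\|$. Thus, if $\pi_x$ is the orthogonal projection onto $T_xS$,
$$|\pi_x\nu|\le K\|a\||\nu|\qquad\text{for all }\nu\perp T_yS.$$
Choose $\nu$ attaining $F^S(y,r,p)$. Then
$$F^S(x,r,p)\le F(x,r,p+\nu-\pi_x\nu)\le F(y,r,p+\nu)+C''\|a\|(1+|p|)+\mu(\|a\|),$$
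which gives (TC) for $F^S$. ∎

### 6.2 The Barles–Chasseigne theorem is a special case

Let $\Psi$ be a $C^{1,1}$ chart in which the strata are invariant under translations along $e_1,\dots,e_k$. After a cutoff, the fields $\xi_j=(D\Psi)^{-1}e_j$ are tangent fields. In the chart, $g_a$ is locally the translation by $\int_0^1a$.

Since $D\Psi$ is Lipschitz, the tangential continuity and normal controllability assumptions of [BC2] give (TC) and (NC) for the $F^S$, as well as (F2). By Lemma 11, Theorem 1(b) covers their regular weak subsolutions, and Theorem 1(c) covers their strong subsolutions. Remark 12 discusses the earlier formulation in [BC1].

### 6.3 Proof of Theorem 4

Near $z_0\in M$, choose tangent fields whose values at $z_0$ form an orthonormal basis of $T_{z_0}M$. By (G1) and (G3), (H1) gives (TC) for $F$. It also gives continuity of $F$ on each stratum. Since $|p_\top|\le|p|_\xi+C|z-z_0||p|$, condition (H2) gives (NC) for $F$ near $z_0$. Lemma 11 now proves the comparison statement, and hence uniqueness.

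For existence we use Perron's method [I]. Let $\mathcal V$ be the set of bounded lsc functions on $\mathbb R^N\times[0,T)$ that are $0$-supersolutions in $\Omega$ and are at least $u_0$ at $t=0$. Put $w=\inf\mathcal V$.

Choose smooth $u_k$ with bounded gradient and $|u_k-u_0|\le1/k$. For $C_k$ large, $u_k+1/k+C_kt$ belongs to $\mathcal V$. Likewise $u_k-1/k-C_kt$ is a $0$-subsolution, because $F^S\le F$, so it lies below every element of $\mathcal V$. Hence $w$ is bounded, and its semicontinuous envelopes $w_*,w^*$ equal $u_0$ at $t=0$. By the standard stability of supersolutions under infima, $w_*\in\mathcal V$. Thus $w=w_*\in\mathcal V$.

*Claim.* If $\psi$ is a continuous $\eta$-supersolution near $z\in\Omega$, with $\eta>0$, then $w^*-\psi$ has no local maximum at $z$.

Otherwise, add a constant so that $\psi\ge w^*$ on $\overline B(z,s)$, with equality at $z$, where $2\Lambda s<\eta$. The function $\tilde\psi=\psi+|\cdot-z|^2-s^2/2$ is a $0$-supersolution in the ball and exceeds $w$ near its boundary. Replacing $w$ by $\min(w,\tilde\psi)$ in the ball gives an element of $\mathcal V$. So $w\le\tilde\psi$ there, and $w^*(z)\le\psi(z)-s^2/2$. This contradiction proves the claim.

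Applied to $C^1$ functions, the claim shows that $w^*$ satisfies $F_*\le0$. This also settles the inequality on open strata, where $F$ is continuous.

Let $\dim M<N+1$. Suppose $(w^*-\varphi)|_M$ has a strict local maximum at $z_0$ and $F^M(z_0,D\varphi(z_0))>\eta>0$. Write $M=\{\zeta=0\}$ locally, with $\zeta$ a $C^1$ submersion. Following the penalization in [BC1, §6], put $\psi=\varphi+\lambda|\zeta|$. We check that, on a small ball independent of $\lambda$, this is an $\eta$-supersolution for all large $\lambda$.

- Off $M$, the vector $q=D|\zeta|$ is bounded away from $0$. Also $|q|_\xi\to0$ as $z\to z_0$, since $D\zeta(z_0)\xi_j(z_0)=0$. So (NC) gives $F(z,D\psi)\ge\eta$ for large $\lambda$.
- If a $C^1$ function $\phi$ touches $\psi$ from below at $z\in M$, then $D\phi-D\varphi\perp T_zM$. So $F(z,D\phi)\ge F^M(z,D\varphi)\ge\eta$, by (F2).

For large $\lambda$, the function $w^*-\psi$ has an interior maximum in this ball, contradicting the claim.

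Thus $w^*$ is an Ishii $0$-subsolution. Corollary 2 gives $w^*\le w$, so $w$ is a continuous solution.

For a control Hamiltonian, the lsc envelope of the value function belongs to $\mathcal V$ [BC1, Theorem 2.2]. Conversely, the super-optimality principle [BC1, Lemma 2.3] shows that $w$ dominates the value function. Neither fact depends on the stratification. Hence the two functions coincide. ∎

## 7. Cases not covered by the earlier theory

### 7.1 Subanalytic discontinuity sets

We use two results of Parusiński.

- Every compact subanalytic set $X\subset\mathbb R^N$ has a Lipschitz stratification in the sense of Mostowski [P2].
- For such a stratification, a Lipschitz vector field on a skeleton, tangent to the strata, extends to a field with the same properties on the next skeleton [P1, Proposition 1.5].

Given a vector tangent to a stratum, extend it to a smooth compactly supported field on that stratum, and by zero to the rest of the corresponding skeleton. Extend it successively to $X$, then to a Lipschitz field on $\mathbb R^N$, and cut it off.

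So, after adding $\mathbb R^N\setminus X$ as a stratum, the stratification is Lipschitz-regular. Its product with $(0,T)$ is Lipschitz-regular too. **Every compact subanalytic set therefore has a stratification satisfying the geometric hypothesis of Theorem 4.**

### 7.2 A junction that cannot be flattened

Consider four lines in the plane, one of them rotating:
$$X=\{x_1x_2(x_1-x_2)(x_1-(2+t)x_2)=0\}\subset\{|x|<1\}\times(0,1).$$
This is Whitney's cross-ratio example. Stratify the cylinder by the $t$-axis, the eight half-sheets and the eight sectors.

Let $\chi$ be smooth and $0$-homogeneous on $\mathbb R^2\setminus\{0\}$, equal to $1$ where $2\le x_1/x_2\le3$ and to $0$ on the three fixed lines. The field $\partial_t+\chi(x)x_2\partial_{x_1}$ is Lipschitz and tangent to all strata. Away from the axis, $X$ is a smooth surface. So the stratification is Lipschitz-regular. Theorem 4 gives comparison for $u_t+\kappa|D_xu|=0$ whenever $\kappa\ge1$ is usc and constant on strata.

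However, $X$ is not a union of connected components of strata of *any* tangentially flattenable stratification. Otherwise some point of the axis would lie in a stratum of positive dimension. Translations in the chart would give a continuous family of local $C^1$ diffeomorphisms, starting at the identity, that preserve $X$ and move this point. Such maps preserve the axis and the cross-ratio $2+t$ of the four tangent planes along it. They must therefore fix the point, a contradiction.

### 7.3 Arbitrary geometry

Let $F=p_t+H(x,p_x)$, with $H$ coercive in $p_x$ locally uniformly in $x$. Take any time-independent stratification for which (F1) and (F2) hold.

With the single field $\partial_t$ (cut off), (S1) holds with $\omega=0$, also for $F_*$. Coercivity gives (S2), and (C$_Y$) for the coordinate fields. All three cases of Theorem 1 apply. The strata may spiral or accumulate, the lower-dimensional ones may be dense, and no uniform tangential continuity is needed.

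### 7.4 Characteristic points

On a large ball in $\mathbb R^3$, take the Heisenberg fields $Y_1=\partial_1-\frac{x_2}2\partial_3$ and $Y_2=\partial_2+\frac{x_1}2\partial_3$, and put
$$F=p_t+\kappa(x)\sqrt{(Y_1\cdot p_x)^2+(Y_2\cdot p_x)^2}-l(x).$$
Stratify space by the inside and outside of the unit sphere, its two poles, and the rest of the sphere. Let $\kappa>0$ be usc and $l$ lsc, both constant on strata.

The poles are the only points where both fields are tangent to the sphere. Elsewhere (H1) and (H2) hold, and Lemma 11 applies as in §6.3. At a pole, $F$ does not depend on $p_3$, so normal controllability fails however the sphere is stratified.

At a pole take $\xi=\partial_t$. Then (S1) holds with $\omega=0$, also for $F_*$. The pole's stratum has $F^M=p_t-l$, so (F2) and (S2) hold. Finally, (C$_Y$) holds for the bracket-generating family $Y_1,Y_2,\partial_t$. Theorem 1(c) gives comparison for all usc Ishii subsolutions.

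### 7.5 No controllability

Suppose the strata near $x_0\in M$ are invariant under translations along $V=T_{x_0}M$, and $F=\max_{\mathcal B(x)}(-b\cdot p-l)$ satisfies (F1), with $\mathcal B(x)$ compact and convex. Assume that for small $h\in V$, each $(b,l)\in\mathcal B(x)$ has a companion $(b',l')\in\mathcal B(x+h)$ with
$$b'-b\in V,\qquad |b'-b|\le C|h|,\qquad |l'-l|\le\mu(|h|).$$
Then $F^S(x,p)\le F^S(x+h,p)+C|h||p_\top|+\mu(|h|)$, where $p_\top$ is the projection of $p$ onto $V$. This gives (S) at $x_0$, and (F2) on $M$ near $x_0$. If such a condition holds near every point, Theorem 1(a) applies, although the normal velocities may be one-sided or zero.

## 8. Proof of Theorem 5

Use coordinates $(x,y,s)$, where $s=s_0-t\in(-s_0,s_0]$ is backward time and $s_0>0$ is small. Thus $T=2s_0$ and $F=-p_s+\kappa|(p_x,p_y)|$.

**The stratification.** Put $\psi(s)=s^4\sin(s^{-2})$ for $s>0$ and $\psi(s)=0$ for $s\le0$. Define
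$$\gamma(s)=\int_0^s\sqrt{1-\psi'(\sigma)^2}\,d\sigma.$$
For $s>0$ we have $\psi'(s)^2=2s^2+2s^2\cos(2s^{-2})+O(s^4)$. Integrating the oscillating term by parts gives
$$s-\gamma(s)=\tfrac13s^3+O(s^5).$$
Take $\chi\in C_c^\infty((0,1))$ equal to $1$ near $1/3$, and set
$$\phi(x,s)=\psi(s)\,\chi\Big(\frac{s-x}{s^3}\Big)\ \ (s>0),\qquad \phi(x,s)=0\ \ (s\le0).$$
This function is $C^\infty$ off the origin. On its support $x\ge s/2$, and differentiation gives $|D\phi|\le Cs\le2Cx$ there. So $\phi$ is $C^1$. Moreover $\phi(s,s)=0$, and $\phi(x,s)=\psi(s)$ near each point $(\gamma(s),s)$ with $s>0$.

Let
$$M^1=\{x=y=0\},\qquad M^2=\{x>0,\ y=\phi(x,s)\},$$
and let $M^3$ be the complement of their union. All three strata are $C^\infty$. The set $M^1\cup M^2$ is a $C^1$ surface with boundary $M^1$, so Whitney's conditions hold. Verdier's condition is trivial for pairs involving $M^3$. For the remaining pair it is the estimate
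$$\operatorname{dist}(e_s,T_zM^2)\le|\phi_s|\le2C\operatorname{dist}(z,M^1).$$

Set $\kappa=1$ on $M^1\cup M^2$ and $\kappa=\frac12$ on $M^3$. Conditions (F1) and (H1) are immediate. For small $s_0$, vectors normal to $M^1$ or $M^2$ satisfy $|p_s|\le\frac14|(p_x,p_y)|$, which gives (H2).

**The subsolution.** Let $u=\mathbf 1_{\{x\le\gamma(s)\}}$. It is usc, and it is regular because it does not depend on $y$. Its upper gradients vanish away from the front $x=\gamma(s)$. On the front, they are nonnegative multiples of the tangential part of $q=(-1,0,\gamma'(s))$. By homogeneity it suffices to test $q$.

- On $\Omega$, and in particular on $M^3$, we have $F_*(q)=-\gamma'+\frac12\le0$.
- The front meets $M^1$ only at the origin, where $F^{M^1}(q)=-1$.
- At front points of $M^2$, the normal space is spanned by $(0,1,-\psi')$. Hence
$$F^{M^2}(q)=-\gamma'+\inf_{\lambda\in\mathbb R}\big(\lambda\psi'+\sqrt{1+\lambda^2}\big)=-\gamma'+\sqrt{1-\psi'^2}=0.$$

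Thus $u$ is a regular Ishii $0$-subsolution.

**The supersolution.** Let $v=0$ on the segment $\{(s,0,s):0\le s\le s_0\}$, and $v=1$ elsewhere. This function is lsc and locally constant off the segment, and $\kappa=1$ along the segment. A test function $\varphi$ touching $v$ from below at a point of the segment with $s<s_0$ satisfies $\varphi_x+\varphi_s\le0$. Therefore
$$F=-\varphi_s+|(\varphi_x,\varphi_y)|\ge0,$$
and $v$ is a $0$-supersolution.

At $t=0$ we have $u\le v$, because $\gamma(s_0)<s_0$. At the origin, $u=1>0=v$. ∎

**Remark 12 (the formulation in [BC1]).** The version recovered in §6.2 requires regularity (or Ishii's inequality), and treats time like the other tangential variables, with Lipschitz dynamics. The statement of [BC1, Theorem 5.2] asks for neither, but neither can simply be omitted. Both examples below have one space dimension, stratified by $\{0\}$ and its complement.

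First, for $H=|p|-1$, the functions $u=x+t\mathbf 1_{\{x=0\}}$ and $v=x$ violate comparison on $(-1,1)\times(0,1)$.

Second, let $H=\kappa(x,t)|p|$ with
$$\kappa=1+\min\{|x|,\ 3(|x|+t-1)^+/|x|\},\qquad\kappa(0,t)=1.$$
This speed is continuous, and locally Lipschitz off $x=0$. The function $u=\mathbf 1_{\{|x|+t\le1\}}$ is a regular Ishii subsolution, since $\kappa=1$ on its front. Let $v=0$ on the curve $\{(s+s^2/2,\,1-s):0\le s\le1\}$ and $v=1$ elsewhere. Since $\kappa\ge1+s$ on the curve, $v$ is a supersolution by the argument above. Comparison on $(-2,2)\times(0,2)$ fails at $(0,1)$.
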